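\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{paragr}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\dset}{\mathit{dSet}}
\newcommand{\sset}{\mathit{sSet}}
\newcommand{\Sd}{\operatorname{Sd}}
\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\dom}{\mathfrak{d}}
\newcommand{\To}{\longrightarrow}

\title[Fibrations of dendroidal sets]
{The fibrations of the model structure\\ for homotopy operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
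Cisinski and Moerdijk constructed a model structure on dendroidal sets whose
fibrant objects are the $\infty$-operads, and determined the fibrations between
fibrant objects. We determine all the fibrations, by constructing an explicit
set of generating trivial cofibrations. This set has the cardinality of the
continuum, and we prove that no smaller set generates. For the Joyal model
structure on simplicial sets, we obtain generating trivial cofibrations given by
a closed formula, indexed by an integer and a sequence of integers. In this
case, the least number of countable generators is the dominating number~$\dom$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Dendroidal sets are to coloured operads what simplicial sets are to categories.
The main theorem of Cisinski and Moerdijk \cite[Theorem 2.4]{CM} provides them
with a model structure in which the cofibrations are the normal monomorphisms
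and the fibrant objects are the $\infty$-operads. Slicing over the tree with one
edge gives Joyal's model structure for $\infty$-categories. That theorem
describes the fibrations only between fibrant objects, and its authors point out
that they know no explicit set of generating trivial cofibrations
\cite[Remark 3.15]{CM}.

For simplicial sets, the same question is a well-known open problem; see the
introduction of \cite{St}. An answer was proposed there by Stevenson, but it was
refuted by Campbell \cite{Ca}, who found an inner fibration which induces an
isomorphism of homotopy categories and is not a fibration. To our knowledge, the
best general information available is that the class of \emph{all} trivial
cofibrations between countable objects generates; an argument of this kind, in
the setting of forest sets, is \cite[Lemma 3.7.18]{HHM}. This presupposes that
one can recognize such maps, and does not say how many of them are needed.

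This paper settles both questions. Its results are the following.
\begin{itemize}
\item[1.] The fibrations of dendroidal sets, with arbitrary codomain, are the
maps with the right lifting property with respect to an explicit family of
inclusions, which we call \emph{telescopes}. A telescope is obtained from a
boundary inclusion by alternately forming cylinders and subdividing them.
\item[2.] The fibrations of the Joyal model structure are the maps with the
right lifting property with respect to inclusions $j_{n,\alpha}$, where
$n\geq0$ and $\alpha\in\NN^\NN$. These are defined by a closed formula involving
a new subdivision functor.
\item[3.] These descriptions have optimal size. Every set of generating trivial
cofibrations for dendroidal sets has at least $2^{\aleph_0}$ elements. For the
Joyal model structure, the least cardinality of a generating set of maps between
countable simplicial sets is the dominating number $\dom$.
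\end{itemize}
By `explicit', we mean that each generator is the union of a sequence of finite
stages, each stage being obtained from the previous one by finite colimits out
of finite combinatorial data. These data are chosen freely: no homotopical
condition has to be checked. An answer as simple as a list of horns is ruled out
by 3. We also show that fibrations are not stable under sequential colimits, and
that being a fibration is not a Borel condition.

The proofs of 1.\ and 2.\ draw on three earlier ideas. The first is the
factorization criterion in Smith's recognition theorem \cite{Be}. The second is
the description of weak equivalences by lifting properties up to a subdivided
homotopy, developed for the Kan--Quillen model structure by Dugger and Isaksen
\cite{DI}, and expressed in the category of arrows by Bourke \cite{Bo}. The third
is Kan's functor $\Ex^\infty$ \cite{Ka}, whose role we imitate, although
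barycentric subdivision has to be replaced by something else. The proof of
3.\ relies on weak equivalences in which the invertibility of each arrow can only
be established by using the next one.

\smallskip

Section~\ref{sec1} fixes the conventions. In Section~\ref{sec2}, we define the
generators and state the results. Section~\ref{sec3} contains the formal part of
the argument. The subdivisions of dendroidal sets and of simplicial sets are
studied in Sections~\ref{sec4} and~\ref{sec5}, which prove 1.\ and 2.\
respectively. The lower bounds are established in Section~\ref{sec6}, which is
independent of the three sections preceding it.

\section{Dendroidal sets and cylinders}\label{sec1}

\begin{paragr}\label{facts}
We use the notation of \cite{CM}. Thus $\Omega[T]$ is the dendroidal set
represented by a tree $T$, with boundary $\partial\Omega[T]$ and inner horns
$\Lambda^e[T]$, and $\eta$ is represented by the tree with one edge. The
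\emph{colours} of $X$ are the maps $\eta\to X$. The dendroidal nerve $N_d$ has a
left adjoint $\tau_d$, whose restriction to simplicial sets is the homotopy
category functor $\tau$. The words `cofibration', `fibration' and `weak
equivalence' refer to the model structure of \cite[Theorem 2.4]{CM}. We need the
following facts about it.
\begin{itemize}
\item[(a)] The cofibrations are generated by the boundary inclusions
$\partial\Omega[T]\subset\Omega[T]$. An object which maps to a normal object is
normal, and a monomorphism with normal codomain is a cofibration. The fibrant
objects are the $\infty$-operads, and inner horn inclusions are trivial
cofibrations \cite[1.4, 1.7, 1.8, 2.4]{CM}.
\item[(b)] The induced model structure on $\sset=\dset/\eta$ is Joyal's
\cite[2.10]{CM}. We regard simplicial sets as dendroidal sets.
\item[(c)] For a monomorphism of simplicial sets $K\to L$ and a cofibration
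$A\to B$, the map $L\otimes A\amalg_{K\otimes A}K\otimes B\to L\otimes B$ is a
cofibration, which is trivial if one of the two given maps is
\cite[Erratum, Proposition 3.17]{CM}. On simplicial sets, $\otimes$ is the
cartesian product. No other compatibility of the tensor product with the model
structure will be used.
\item[(d)] The functor $\tau_d$ takes weak equivalences to equivalences of
operads \cite[2.5]{CM}.
\item[(e)] Weak equivalences are stable under filtered colimits, because the
boundary inclusions are maps between finitely presentable objects
\cite[Proposition 4.1]{RR}.
\end{itemize}
A set of trivial cofibrations is \emph{generating} if the maps having the right
lifting property with respect to it are exactly the fibrations.
\end{paragr}

\begin{paragr}
A dendroidal set is \emph{finite} if it is generated by finitely many dendrices.
Subobjects of finite objects are finite, and so is the tensor product of a
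finite simplicial set with a finite dendroidal set; see \cite[5.3]{CM}. Finite
normal dendroidal sets are finitely presentable.

An \emph{arrow} is a map of dendroidal sets, viewed as an object of the category
whose morphisms are commutative squares. A morphism of arrows is a
\emph{termwise} trivial cofibration if both its components are trivial
cofibrations. A \emph{pair} is an arrow $f=(A\subset B)$ which is an inclusion
of finite normal dendroidal sets. A pair $(L\subset K)$ \emph{extends} $f$ if
$A\subset L$ and $B\subset K$.
\end{paragr}

\begin{lemma}\label{contractible}
Let $K$ be a simplicial set which is weakly contractible in the sense of Kan,
and such that $\tau K$ is a groupoid. Then $K\to\Delta[0]$ is a weak equivalence
in the Joyal model structure.
\end{lemma}

\begin{proof}
Take an inner anodyne extension $K\to K'$ with $K'$ an $\infty$-category. Since
$\tau K'=\tau K$ is a groupoid, $K'$ is a Kan complex
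\cite[Corollary 1.4]{Jo}. It is contractible, so that $K'\to\Delta[0]$ is a
trivial fibration.
\end{proof}

\begin{paragr}\label{cylinder}
Let $H$ be the simplicial set obtained from $\Delta[3]$ by collapsing each of
the edges $02$ and $13$ to a point. It has two vertices, denoted by $0$ and $1$,
which form a subobject $\partial H$. The edge $12$ has a left and a right inverse
in $\tau H$, and it follows that $\tau H$ is a groupoid. By
Lemma~\ref{contractible}, $H$ is weakly equivalent to a point.

For a pair $f=(A\subset B)$, put
\[
B_H=(H\otimes B)\amalg_{H\otimes A}A .
\]
This finite normal dendroidal set contains two copies $B^0$ and $B^1$ of $B$. By
\ref{facts}(c), the map $B^0\amalg_AB^1\to B_H$ is a cofibration, and the
inclusions of $B^0$ and $B^1$ are trivial cofibrations. So $B_H$ is a cylinder of
$B$ under $A$. We define
\[
D(f)=(B^1\subset B_H),
\]
and we regard this pair as an extension of $f$ by identifying $B$ with $B^0$.
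The morphism $f\to D(f)$ is natural in $f$.
\end{paragr}

\section{Statement of results}\label{sec2}

\begin{paragr}\label{defpattern}
Let $e$ be an inner edge of a tree $T$, and write $\Lambda=\Lambda^e[T]$. Let
$\Omega[T]/\Lambda$ be the pushout of $\Omega[T]\leftarrow\Lambda\to *$, where
$*$ is the terminal dendroidal set. A \emph{pattern} on a finite normal
dendroidal set $K$ consists of such a $T$ and $e$, together with a map
\[
\pi:K\To\Omega[T]/\Lambda .
\]
Put $K_0=\pi^{-1}(*)$. We say that $\pi$ is \emph{trivial} on the subobjects of
$K_0$. If a dendrex $x$ of $K$ is not in $K_0$, then $\pi(x)$ is a dendrex of
$\Omega[T]$ which is not in $\Lambda$. Let $M\subset K\times\Omega[T]$ be
generated by the dendrices $(x,\pi(x))$ with $x\notin K_0$, and let
$M_0=M\cap(K\times\Lambda)$. The projections give maps $M_0\to K_0$ and
$M_0\to\Lambda$.

The \emph{subdivision} $K^\pi$ is $K$ itself if $K_0=K$. Otherwise, it is the
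double mapping cylinder defined by the pushout
\[
\xymatrix{
\partial H\otimes M_0=M_0\amalg M_0\ar[r]\ar[d]&K_0\amalg\Lambda\ar[d]\\
H\otimes M_0\ar[r]&K^\pi .
}
\]
In words, the part of $K$ which lies over the interior of $\Omega[T]$ and over
the missing face is removed, and is replaced by the horn. Restricting $\pi$ to a
subobject $L\subset K$ gives a pair $(L^\pi\subset K^\pi)$; see
Lemma~\ref{welldefined}. If $(L\subset K)$ extends $(A\subset B)$ and $\pi$ is
trivial on $B$, then $(L^\pi\subset K^\pi)$ extends $(A\subset B)$ as well.
\end{paragr}

\begin{paragr}\label{deftelescope}
A \emph{successor} of a pair $f=(A\subset B)$ is a pair obtained from $D(f)$ by
a finite sequence of subdivisions, along arbitrary patterns which are trivial on
$B$. A \emph{telescope} is the union of a sequence of pairs
\[
(\partial\Omega[S]\subset\Omega[S])=f_0\To f_1\To f_2\To\cdots
\]
in which $S$ is a tree and each $f_{m+1}$ is a successor of $f_m$. We let all
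trees range over a set of representatives of the isomorphism classes. A finite
object then carries only countably many patterns, so that the telescopes form a
set of cardinality at most $2^{\aleph_0}$.
\end{paragr}

\begin{thm}\label{main}
Every telescope is a trivial cofibration between countable normal dendroidal
sets. A map of dendroidal sets is a fibration if and only if it has the right
lifting property with respect to all telescopes.
\end{thm}

\begin{proof}
See \ref{proofmain}.
\end{proof}

\begin{paragr}\label{defSd}
For simplicial sets, the choice of patterns can be eliminated. Let $P_n$ be the
set of triples $(m,k,\varphi)$, where $0<k<m$ and $\varphi:[n]\to[m]$ is a
simplex of $\Delta[m]$ which is not in $\Lambda^k[m]$. This set is finite, since
necessarily $m\leq n+1$. We write $\varphi$ for the triple, and define
\[
\Sd[n]=\Delta[n]\times\prod_{(m,k,\varphi)\in P_n}\Lambda^k[m].
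\]
For example, $\Sd[0]=\Delta[0]$ and $\Sd[1]=\Delta[1]\times\Lambda^1[2]$. A map
$\theta:[n']\to[n]$ acts by
\begin{equation}\label{action}
\big(x,(y_\psi)_{\psi\in P_{n'}}\big)\longmapsto
\big(\theta x,(z_\varphi)_{\varphi\in P_n}\big),\qquad
z_\varphi=\begin{cases}
y_{\varphi\theta}&\text{if $\varphi\theta\in P_{n'}$,}\\
\varphi\theta x&\text{otherwise.}
\end{cases}
\end{equation}
This defines a cosimplicial object (see \ref{defQ}), hence a colimit preserving
functor $\Sd:\sset\to\sset$. The first projections define a natural map
$\varepsilon:\Sd K\to K$.

For a pair $f$ of simplicial sets and $N\geq0$, let $f^{(N)}$ be the pushout
\[
f^{(N)}=f\amalg_{\Sd^Nf}\Sd^ND(f)
\]
in the category of arrows, where $\Sd^Nf\to f$ is the iterate of $\varepsilon$.
This is a pair extending $f$ (Lemma~\ref{simpnull}). For $n\geq0$ and
$\alpha\in\NN^\NN$, we define
\[
j_{n,\alpha}=\colim_m f_m,\qquad\text{where}\quad
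f_0=(\partial\Delta[n]\subset\Delta[n]),\quad f_{m+1}=f_m^{(\alpha(m))}.
\]
A subset $\mathcal D\subset\NN^\NN$ is \emph{cofinal} if every function is
bounded everywhere by a member of $\mathcal D$. The \emph{dominating number}
$\dom$ is the least cardinality of such a subset. It is unchanged if
`everywhere' is replaced by `from some point on'. One has
$\aleph_1\leq\dom\leq2^{\aleph_0}$, and each inequality is consistently strict;
see \cite{Bl}.
\end{paragr}

\begin{thm}\label{mainjoyal}
The maps $j_{n,\alpha}$ are trivial cofibrations between countable simplicial
sets. For any cofinal subset $\mathcal D\subset\NN^\NN$, the maps $j_{n,\alpha}$
with $n\geq0$ and $\alpha\in\mathcal D$ form a set of generating trivial
cofibrations for the Joyal model structure.
\end{thm}

\begin{proof}
See \ref{proofjoyal}.
\end{proof}

\begin{thm}\label{optimal}
\leavevmode
\begin{itemize}
\item[(a)] The least cardinality of a set of generating trivial cofibrations of
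$\dset$ is $2^{\aleph_0}$. No restriction is made here on the size of the
generators.
\item[(b)] In any set of generating trivial cofibrations for the Joyal model
structure, the codomains have at least $\dom$ vertices altogether. The least
cardinality of a generating set of maps between countable simplicial sets is
exactly $\dom$.
\end{itemize}
\end{thm}

\begin{proof}
The upper bounds are Theorems~\ref{main} and~\ref{mainjoyal}. The lower bounds
are Propositions~\ref{lowerdend} and~\ref{lowersimp}.
\end{proof}

\begin{rem}
Some measure of size is needed in (b). Indeed, the coproduct of the maps
$j_{n,\alpha}$ generates by itself, since a lifting problem for one summand can
be extended to the other summands by constant maps. By (a), nothing similar can
be done with dendroidal sets.
\end{rem}

\begin{cor}\label{consequences}
The Joyal model structure has the following properties.
\begin{itemize}
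\item[(a)] There is an increasing sequence of fibrations between finite
simplicial sets whose union is not a fibration.
\item[(b)] There is a weak equivalence which is not a filtered colimit of weak
equivalences between finite simplicial sets.
\item[(c)] There is a countable simplicial set $E$ with a vertex $y$ such that,
in the compact space of subobjects $Z\subset E$ containing $y$, those for which
$\{y\}\to Z$ is a fibration do not form a Borel set.
\end{itemize}
\end{cor}

\begin{proof}
See \ref{proofcons}.
\end{proof}

The same examples serve in $\dset$. Property (b) is in contrast with the
Kan--Quillen model structure, whose weak equivalences are finitely accessible
\cite{RR,BS}.

\section{An abstract criterion for generation}\label{sec3}

Everything in this section holds, with the same proofs, in $\dset$ and in
$\sset$.

\begin{paragr}
Call a morphism of arrows $f\to f'$ \emph{null} if there is a termwise trivial
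cofibration $f'\to h$ such that the composite $f\to h$ factors through an arrow
which is a weak equivalence. For example, $f\to D(f)$ is null for any pair $f$,
because $D(f)$ is itself a weak equivalence.
\end{paragr}

\begin{lemma}\label{zigzag}
Let $f'\to f^+\leftarrow f''$ be a diagram of arrows under $f$, in which
$f''\to f^+$ is a termwise trivial cofibration. If $f\to f'$ is null, so is
$f\to f''$.
\end{lemma}

\begin{proof}
Choose $f'\to h$ as in the definition, and let $h'=h\amalg_{f'}f^+$. The
composite $f''\to f^+\to h'$ is a termwise trivial cofibration, and $f\to h'$
factors through $f\to h$.
\end{proof}

\begin{prop}\label{ladder}
The colimit of a sequence $f_0\to f_1\to\cdots$ of null morphisms is a weak
equivalence.
\end{prop}

\begin{proof}
We construct termwise trivial cofibrations $f_m\to g_m$ inductively, starting
with $g_0=f_0$. Choose a termwise trivial cofibration $f_{m+1}\to h$ and a
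factorization $f_m\to w\to h$ with $w$ a weak equivalence. Put
\[
w_m=w\amalg_{f_m}g_m,\qquad g_{m+1}=h\amalg_{f_m}g_m .
\]
The morphisms $w\to w_m$ and $h\to g_{m+1}$ are termwise trivial cofibrations.
Hence $w_m$ is a weak equivalence, and $f_{m+1}\to g_{m+1}$ is a termwise trivial
cofibration. We obtain a sequence
\[
g_0\To w_0\To g_1\To w_1\To\cdots,
\]
and the morphisms $f_m\to g_m$ commute with the transition morphisms. By
\ref{facts}(e), the arrow $\colim g_m=\colim w_m$ is a weak equivalence, and so
are both components of $\colim f_m\to\colim g_m$.
\end{proof}

\begin{paragr}\label{replacement}
Let $w=(X\subset Y)$ be a trivial cofibration between normal objects. By the
small object argument, we can enlarge $X$ to an $\infty$-operad $X'$ by
successively attaching fillers of inner horns, and then enlarge $X'\amalg_XY$ to
an $\infty$-operad $Y'$ in the same way. Write $w'=(X'\subset Y')$.
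\end{paragr}

\begin{lemma}\label{homotopylift}
For any pair $f$ and any morphism $f\to w$, the composite $f\to w'$ extends to a
morphism $D(f)\to w'$.
\end{lemma}

\begin{proof}
Let $f=(A\subset B)$. In the model category of objects under $A$, the object $B$
is cofibrant and $w'$ is a weak equivalence between fibrant objects. The given
map $B\to Y'$ is therefore homotopic under $A$ to a map which factors through
$X'$. As $Y'$ is fibrant, the homotopy can be realized on any cylinder of $B$
under $A$, and in particular on $B_H$.
\end{proof}

The next statement is a variant of Smith's criterion; compare \cite[\S1]{Be}.

\begin{prop}\label{criterion}
Let $\J$ be a set of trivial cofibrations. Assume that every morphism from a
boundary inclusion to a trivial cofibration between normal objects factors
through a member of $\J$. Then $\J$ is generating.
\end{prop}

\begin{proof}
Let $p:X\to Y$ be a weak equivalence with the right lifting property with
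respect to $\J$. We claim that $p$ is a trivial fibration. Choose a trivial
fibration $\tilde X\to X$ with $\tilde X$ normal, and factor $\tilde X\to Y$ as a
cofibration $w:\tilde X\to\tilde Y$ followed by a trivial fibration. Then $w$ is
a trivial cofibration between normal objects. Any morphism from a boundary
inclusion to $p$ lifts to $w$: lift first on the boundary, then on the whole
tree. So this morphism factors through some $j\in\J$. The square $j\to p$ has a
diagonal filler, hence so has the original square. This proves the claim.

Now factor a trivial cofibration $i$ as a relative $\J$-cell complex $i'$
followed by a map $p$ with the right lifting property with respect to $\J$. By
the claim, $p$ is a trivial fibration, so that $i$ is a retract of $i'$. Thus
every map with the right lifting property with respect to $\J$ is a fibration.
\end{proof}

\section{Subdivision of dendroidal sets}\label{sec4}

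We keep the notation of \ref{defpattern}. For $L\subset K$, the objects attached
to the restricted pattern are denoted by $L_0$, $M(L)$ and $M_0(L)$.

\begin{lemma}\label{welldefined}
The object $M$ is finite and normal, the projection $M\to K$ maps $M_0$ into
$K_0$, and $K=K_0\amalg_{M_0}M$. The object $K^\pi$ is finite and normal, it
contains $K_0$, and it contains $L^\pi$ for every $L\subset K$.
\end{lemma}

\begin{proof}
The object $M$ is generated by the dendrices $(x,\pi(x))$ with $x\notin K_0$
non-degenerate, so it is finite. It is normal because it maps to $K$. Any dendrex
of $M$ has the form $(\theta^*x,\theta^*\pi(x))$ with $x\notin K_0$, the second
component being computed in $\Omega[T]$. If this component is in $\Lambda$, then
$\theta^*x\in K_0$. Otherwise $\theta^*x\notin K_0$, and the dendrex is
$(\theta^*x,\pi(\theta^*x))$. So the projection maps $M_0$ into $K_0$, and maps
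the complement of $M_0$ bijectively onto the complement of $K_0$. This gives the
pushout.

If $K_0=K$, the remaining assertions are clear. If not, the map
$K_0\amalg\Lambda\to K^\pi$ is a cofibration by \ref{facts}(c), and $K^\pi$ is
finite and normal. If $L_0=L$, then $L^\pi=L\subset K_0$. Otherwise,
$L^\pi\to K^\pi$ is the composite of a pushout of the inclusion
$L_0\amalg\Lambda\to K_0\amalg\Lambda$ and of a pushout of the cofibration
\[
\partial H\otimes M_0\cup H\otimes M_0(L)\To H\otimes M_0 .\qedhere
\]
\end{proof}

\begin{prop}\label{dendnull}
For every successor $f'$ of a pair $f$, the morphism $f\to f'$ is null.
\end{prop}

\begin{proof}
Let $f=(A\subset B)$. Since $f\to D(f)$ is null, it is enough to show the
following: if $(L\subset K)$ is an extension of $f$ such that
$f\to(L\subset K)$ is null, and if $\pi$ is trivial on $B$, then
$f\to(L^\pi\subset K^\pi)$ is null.

Put $K^+=K$ if $K_0=K$. Otherwise, define $K^+$ by the pushout
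\[
\xymatrix{
\partial H\otimes M=M\amalg M\ar[r]\ar[d]&K\amalg\Omega[T]\ar[d]\\
H\otimes M\ar[r]&K^+ .
}
\]
There are maps $K\to K^+\leftarrow K^\pi$ which agree on $K_0$, and which are
natural for inclusions $L\subset K$. We claim that $K^\pi\to K^+$ is a trivial
cofibration. We may assume that $K_0\neq K$, and factor this map as
\[
K^\pi\To K^\pi\amalg_\Lambda\Omega[T]\To K^+ .
\]
The first map is a pushout of an inner horn inclusion. Since
$K=K_0\amalg_{M_0}M$, a map out of $K^+$ amounts to maps out of $K_0$,
$\Omega[T]$ and $H\otimes M$, such that the last one agrees with the first on
$\{0\}\otimes M_0$ and with the second on $\{1\}\otimes M$. Hence the second map
is a pushout of
\[
H\otimes M_0\cup\{1\}\otimes M\To H\otimes M,
\]
which is a trivial cofibration by \ref{facts}(c). This proves the claim, which
also applies to $L$. We conclude by applying Lemma~\ref{zigzag} to the diagram
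\[
(L\to K)\To(L^+\to K^+)\longleftarrow(L^\pi\to K^\pi)
\]
of arrows under $f$.
\end{proof}

\begin{prop}\label{dendlift}
Let $f$ be a pair, and let $w$ be a trivial cofibration between normal
dendroidal sets. Any morphism $f\to w$ extends to some successor of $f$.
\end{prop}

\begin{proof}
Let $f=(A\subset B)$ and $w=(X\subset Y)$. Lemma~\ref{homotopylift} gives a
morphism $D(f)\to w'$. As $B_H$ and all horns are finite, this morphism involves
only finitely many of the fillers attached in \ref{replacement}, even counting
the fillers on which these depend. It therefore lands in the last term of a
finite sequence of inclusions
\[
w=(X^0\subset Y^0)\To(X^1\subset Y^1)\To\cdots\To(X^r\subset Y^r)
\]
of the following kind. We have $Y^{s+1}=Y^s\amalg_\Lambda\Omega[T]$ for an inner
horn $\Lambda\subset\Omega[T]$ depending on $s$. Moreover, either
$X^{s+1}=X^s$, or the horn is attached inside $X^s$ and
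$X^{s+1}=X^s\amalg_\Lambda\Omega[T]$. In both cases, $X^{s+1}\cap Y^s=X^s$.

We proceed by descending induction on $s$. Suppose that $(L\subset K)$ extends
$f$, and that we have a morphism
$u:(L\subset K)\to(X^{s+1}\subset Y^{s+1})$ under $f$. Consider the pattern
\[
\pi:K\To Y^{s+1}\To Y^{s+1}/Y^s=\Omega[T]/\Lambda .
\]
We have $K_0=u^{-1}(Y^s)$, so $\pi$ is trivial on $B$. It suffices to construct a
morphism $(L^\pi\subset K^\pi)\to(X^s\subset Y^s)$ which agrees with $u$ on
$K_0$.

If $K_0=K$, we take $u$. Otherwise, observe that the two composites
\[
M\To K\To Y^{s+1}\qquad\text{and}\qquad M\To\Omega[T]\To Y^{s+1}
\]
agree on the generators of $M$, hence are equal. So the maps $K_0\to Y^s$ and
$\Lambda\to Y^s$ agree on $M_0$. Together with the constant homotopy
$H\otimes M_0\to M_0\to Y^s$, they define a map $K^\pi\to Y^s$.

It remains to see that this map takes $L^\pi$ into $X^s$. It takes $L_0$ into
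$X^{s+1}\cap Y^s=X^s$, which is enough if $L_0=L$. If $L_0\neq L$, then
$X^{s+1}\neq X^s$, so the horn is attached inside $X^s$. Then $L_0$, $\Lambda$ and
$H\otimes M_0(L)$ are all mapped into $X^s$.
\end{proof}

\begin{paragr}\label{proofmain}
\emph{Proof of Theorem~\ref{main}.}
A telescope is a countable union of pairs, hence an inclusion of countable normal
dendroidal sets. It is a weak equivalence by Propositions~\ref{dendnull}
and~\ref{ladder}. By repeated use of Proposition~\ref{dendlift}, any morphism
from a boundary inclusion to a trivial cofibration between normal objects extends
to a telescope. So Proposition~\ref{criterion} applies.\qed
\end{paragr}

\section{Subdivision of simplicial sets}\label{sec5}

\begin{paragr}\label{defQ}
Along with $\Sd[n]$, consider the larger simplicial set
\[
Q[n]=\Delta[n]\times\prod_{(m,k,\varphi)\in P_n}\Delta[m],
\]
and let $\theta$ act by formula \eqref{action}. If $\varphi\theta$ is not in
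$P_{n'}$, then it is a simplex of $\Lambda^k[m]$, and so is $\varphi\theta\theta'$
for every $\theta'$. This shows that the action is functorial, and that it
preserves the subobjects $\Sd[n]$. The first projection
$\varepsilon:Q[n]\to\Delta[n]$ is natural in $[n]$, and has the natural section
\[
\delta:\Delta[n]\To Q[n],\qquad x\longmapsto\big(x,(\varphi x)_{\varphi\in P_n}\big).
\]
Extending by colimits, we get natural maps $\Sd K\to QK$, $\varepsilon:QK\to K$
and $\delta:K\to QK$, with $\varepsilon\delta=1$.
\end{paragr}

\begin{lemma}\label{reedy}
The functor $\Sd$ preserves finite simplicial sets and monomorphisms. For any
inclusion $B\subset K$, the map $QB\amalg_{\Sd B}\Sd K\to QK$ is a trivial
cofibration.
\end{lemma}

\begin{proof}
The first assertion holds because each $\Sd[n]$ is finite. Recall that a
monomorphism of cosimplicial simplicial sets is a Reedy cofibration if it induces
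an isomorphism on the equalizers of the two cofaces from degree $0$ to degree $1$
\cite[Theorem 15.9.9]{Hi}. For $\Sd[-]$ and $Q[-]$, these equalizers are empty, as
one sees by projecting to $\Delta[1]$. So $\Sd[-]$ is Reedy cofibrant, and
$\Sd[-]\to Q[-]$ is a Reedy cofibration. In each degree, this map is a finite
product of inner horn inclusions and of an identity, hence a weak equivalence by
\ref{facts}(c).

Finally, the pushout-product of a Reedy cofibration of cosimplicial objects with a
monomorphism of simplicial sets is a cofibration, which is trivial if the former
is \cite[Proposition 5.4.1]{Ho}. This gives the other two assertions.
\end{proof}

\begin{lemma}\label{simpnull}
For any pair $f$ of simplicial sets and any $N\geq0$, the arrow $f^{(N)}$ is a
pair extending $f$, and $f\to f^{(N)}$ is null.
\end{lemma}

\begin{proof}
Let $f=(A\subset B)$. We prove by induction that $f^{(N)}=(L\subset K)$ is a pair
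extending $f$, that $B\amalg_AL\to K$ is a monomorphism, and that $f\to f^{(N)}$
is null. This is true for $f^{(0)}=D(f)$. Since $\Sd$ preserves colimits, we have
\[
f^{(N+1)}=f\amalg_{\Sd f}\Sd f^{(N)} .
\]
Write this arrow as $L'\to K'$. The map $A\to L'$ is a pushout of the
monomorphism $\Sd A\to\Sd L$, and $B\amalg_AL'\to K'$ is a pushout of the
monomorphism $\Sd(B\amalg_AL)\to\Sd K$. This gives the first two assertions.

For the last one, consider the diagram
\[
f^{(N)}\overset{\delta}{\To}f\amalg_{Qf}Qf^{(N)}\longleftarrow
f\amalg_{\Sd f}\Sd f^{(N)} .
\]
It is a diagram under $f$, because $\varepsilon\delta=1$. The components of the
right-hand morphism are pushouts of
\[
QA\amalg_{\Sd A}\Sd L\To QL\qquad\text{and}\qquad QB\amalg_{\Sd B}\Sd K\To QK,
\]
which are trivial cofibrations by Lemma~\ref{reedy}. So Lemma~\ref{zigzag}
applies.
\end{proof}

\begin{paragr}
Let $\Ex$ be the right adjoint of $\Sd$. The map $\varepsilon$ corresponds to a
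natural map $X\to\Ex X$, and we write $\Ex^\infty X$ for the colimit of
$X\to\Ex X\to\Ex\Ex X\to\cdots$.
\end{paragr}

\begin{lemma}\label{exfibrant}
For any simplicial set $X$, the simplicial set $\Ex^\infty X$ is an
$\infty$-category.
\end{lemma}

\begin{proof}
It is enough to show that any inner horn $u:\Lambda^k[m]\to X$ has a filler in
$\Ex X$. The triple $(m,k,1_{[m]})$ belongs to $P_m$. Let
$\rho:\Sd[m]\to\Lambda^k[m]$ be the projection on the corresponding factor. If
$\theta:[n']\to[m]$ is a simplex of $\Lambda^k[m]$, then \eqref{action} shows that
the composite $\Sd[n']\to\Sd[m]\to\Lambda^k[m]$ is $\theta\varepsilon$. Hence
$\rho$ restricts to $\varepsilon$ on $\Sd\Lambda^k[m]$, and the transpose of
$u\rho$ is the required filler.
\end{proof}

\begin{paragr}\label{proofjoyal}
\emph{Proof of Theorem~\ref{mainjoyal}.}
By Lemma~\ref{simpnull} and Proposition~\ref{ladder}, each $j_{n,\alpha}$ is a
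trivial cofibration between countable simplicial sets.

Let $w=(X\subset Y)$ be a trivial cofibration, and let $f\to w$ be a morphism from
a pair. We claim that it extends to $f^{(N)}$ for some $N$. With the notation of
\ref{replacement}, Lemma~\ref{exfibrant} allows us to extend $X\to\Ex^\infty X$ to
$X'$, and then to extend the induced map $X'\amalg_XY\to\Ex^\infty Y$ to $Y'$.
This gives a morphism $w'\to\Ex^\infty w$ under $w$. By Lemma~\ref{homotopylift},
the composite $f\to\Ex^\infty w$ extends to $D(f)$. As $f$ and $D(f)$ are finitely
presentable, the composite $f\to w\to\Ex^Nw$ extends to $D(f)$ for some $N$. By
adjunction, we get a morphism $\Sd^ND(f)\to w$ whose restriction to $\Sd^Nf$ is
the composite $\Sd^Nf\to f\to w$. This is a morphism $f^{(N)}\to w$ under $f$, as
claimed.

Applying the claim repeatedly, we see that any morphism from
$(\partial\Delta[n]\subset\Delta[n])$ to $w$ extends to $j_{n,\alpha}$ for some
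$\alpha$. Choose $\beta\in\mathcal D$ with $\beta\geq\alpha$. The pair $f^{(N)}$ is
functorial in $f$, and $\varepsilon$ induces natural morphisms
$f^{(N+1)}\to f^{(N)}$ under $f$. By induction on the stages, we obtain a morphism
$j_{n,\beta}\to j_{n,\alpha}$ under $(\partial\Delta[n]\subset\Delta[n])$. So the
given morphism also extends to $j_{n,\beta}$, and Proposition~\ref{criterion}
applies.\qed
\end{paragr}

\section{The size of generating sets}\label{sec6}

\begin{paragr}
The dendroidal sets of this section are given by presentations. We start with a
set of colours. An \emph{operation} is added by attaching a corolla along its
colours. A \emph{relation} $h=g\circ_if$ is added by attaching $\Omega[T]$ along
its boundary, where $T$ is the appropriate tree with two vertices; the outer faces
are sent to $f$ and $g$, and the inner face to $h$. Identities stand for
degenerate dendrices. The resulting dendroidal set is normal. A map from it to the
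nerve of an operad is an interpretation of its colours and operations under which
the relations hold.

We shall use the operad $\mathcal P$ whose colours are the ordered sets
\[
\{0\},\qquad\{0<1\},\qquad\QQ,\qquad\QQ'=\{q\in\QQ\mid q\leq0\text{ or }q\geq1\},
\]
and whose operations are the order preserving maps in several variables. These
four colours are pairwise non-isomorphic, but $\QQ$ and $\QQ'$ are retracts of
each other. Indeed, sending the open interval $(0,1)$ to $0$ gives a split
epimorphism $\QQ\to\QQ'$, and identifying $0$ with $1$ gives a split epimorphism
$\QQ'\to\QQ$.
\end{paragr}

\begin{paragr}\label{loops}
We define two families of dendroidal sets. Each member has a colour $y$, a unary
operation $t:y\to y$, and some distinguished relations, which we call
\emph{critical}.

For $g\geq0$, the simplicial set $\Gamma_g$ has the single colour $y$, unary
operations $c_0,\dots,c_{g-1}$, and the relations
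\[
c_i=c_{i+1}\circ1_y\qquad(0\leq i<g),
\]
where $c_g=1_y$. We put $t=c_0$. All $g$ relations are critical. Note that
$\Gamma_0=\eta$.

For $a\geq2$, the dendroidal set $\Xi_a$ has two colours $y$ and $x$. It has a
nullary operation $c$ with output $x$, and operations
\[
\mu:(x,y)\to y,\qquad\psi:(x^a)\to x,\qquad
\phi_i,\phi'_i:(x^i,y)\to y\quad(0\leq i\leq a),
\]
except that $\phi'_0$ stands for $1_y$. Here $x^i$ denotes $i$ copies of $x$. We
put $t=\phi_0$. The relations are
\[
\phi_i=\phi_{i+1}\circ_1c,\qquad\phi'_i=\phi'_{i+1}\circ_1c\qquad(0\leq i<a),
\]
together with the two critical relations
\[
\phi_a=\mu\circ_1\psi,\qquad\phi'_a=\mu\circ_1\psi .
\]
The critical relations have shape $T_a$, the tree obtained by grafting a corolla
with $a$ leaves on one leaf of a corolla with two leaves.

Let $W$ be any of these dendroidal sets. It has the following properties.
\begin{itemize}
\item[(i)] The operation $t$ is the identity in $\tau_dW$.
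\item[(ii)] There is an interpretation of $W$ in $\mathcal P$ sending $y$ to $\QQ$,
any other colour to $\{0\}$, and $t$ to the identity. If one critical relation is
omitted, the image of $t$ can be prescribed to be any order preserving map
$\bar t:\QQ\to\QQ$.
\end{itemize}
Property (i) is immediate from the relations. For the first part of (ii), interpret
every operation with output $y$ as the projection on the last variable. If the
$i$-th relation of $\Gamma_g$ is omitted, send $c_0,\dots,c_i$ to $\bar t$ and the
other operations to the identity. If a critical relation of $\Xi_a$ is omitted,
send all the $\phi_i$ to $\bar t$, all the $\phi'_i$ to the identity, and $\mu$ to
whichever of the two is required by the remaining critical relation.
\end{paragr}

\begin{paragr}\label{defXY}
Let $(W_n)_{n\geq0}$ be any sequence of dendroidal sets from \ref{loops}. Let $X$
be obtained from their sum by identifying all the colours $y$, and write $t_n$ for
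the operation $t$ of $W_n$. Let $Y$ be obtained from $X$ by adding, for each
$n\geq0$, a colour $z_n$, unary operations
\[
s_n:y\to z_n,\qquad r_n:z_n\to y,\qquad p_n:z_{n+1}\to z_n,\qquad
u_n:z_n\to z_{n+1},
\]
and the three relations
\begin{equation}\label{relations}
t_n=r_n\circ s_n,\qquad p_n=s_n\circ r_{n+1},\qquad 1_{z_n}=p_n\circ u_n .
\end{equation}
Every dendrex of $Y$ which is not in $X$ has some $z_n$ among its colours.
\end{paragr}

\begin{lemma}\label{XYtrivial}
The inclusion $X\to Y$ is a trivial cofibration. In particular, it is not a
fibration.
\end{lemma}

\begin{proof}
Let $X_1\subset Y_1$ be the inclusion obtained when $W_n=\Gamma_1$ for all $n$. The
simplicial set $X_1$ is obtained from a point by filling horns $\Lambda^1[2]$.
Moreover, $Y_1$ is obtained from $X_1$ by filling horns: first add the $z_n$ and
$s_n$ along $\Lambda^0[1]$, then add the $r_n$, the $p_n$ and the $u_n$, with their
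relations, along $\Lambda^0[2]$, $\Lambda^1[2]$ and $\Lambda^2[2]$ respectively. So
both simplicial sets are weakly contractible.

The category $\tau X_1$ is trivial. In $\tau Y_1$, the map $s_n$ has the left
inverse $r_n$ and the right inverse $r_{n+1}u_n$. Thus $s_n$ and $r_n$ are
invertible, hence so are $p_n$ and $u_n$. By Lemma~\ref{contractible},
$X_1\to Y_1$ is a trivial cofibration.

In the general case, choose an inner anodyne extension $X\to X'$ with $X'$ an
$\infty$-operad. By \ref{loops}(i), each $t_n$ is homotopic to $1_y$ in the
$\infty$-category underlying $X'$; see \cite[4.1]{CM}. So there is a map
$X_1\to X'$ sending $t_n$ to $t_n$, and we have
\[
X'\amalg_XY=X'\amalg_{X_1}Y_1 .
\]
The maps from $X'$ and from $Y$ to this pushout are both trivial cofibrations. Hence
$X\to Y$ is a weak equivalence. If it were a fibration, it would lift against
itself and be an isomorphism.
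\end{proof}

\begin{lemma}\label{key}
Let $Z\subset Y$ be a subobject containing $z_n$. Assume that $z_n$ is isomorphic in
$\tau_dZ$ to a colour of $X\cap Z$. Then $Z$ contains $z_{n+1}$, as well as all the
critical relations of $W_n$.
\end{lemma}

\begin{proof}
Suppose that $Z$ does not contain $z_{n+1}$. Omit from the presentation of $Y$
everything which involves $z_{n+1}$. Among the relations which remain, none has
output colour $z_n$. We therefore get an interpretation in $\mathcal P$ by sending
$z_n$ to $\{0<1\}$, every other colour to $\{0\}$, and every operation to the
constant map $0$. It induces a map $\tau_dZ\to\mathcal P$, which contradicts the
assumption on $z_n$.

Suppose now that $Z$ misses a critical relation of $W_n$, and omit this relation from
the presentation of $Y$. Send $z_n$ to $\QQ'$, send $y$ and all the other $z_m$ to
$\QQ$, and send the remaining colours to $\{0\}$. Interpret $s_n$ and $r_n$ as split
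epimorphisms $\QQ\to\QQ'$ and $\QQ'\to\QQ$, and interpret $s_m$ and $r_m$ as
identities for $m\neq n$. The first relation of \eqref{relations} then prescribes the
image of each $t_m$, which is the identity for $m\neq n$. By \ref{loops}(ii), these
values can be realized. The second relation prescribes the image of $p_m$, which is a
split epimorphism. We send $u_m$ to a section of it, so that the third relation holds.
Since $\QQ'$ is isomorphic neither to $\QQ$ nor to $\{0\}$, the resulting map
$\tau_dZ\to\mathcal P$ again contradicts the assumption.
\end{proof}

\begin{cor}\label{tail}
Consider a commutative square
\[
\xymatrix{A\ar[r]\ar[d]&X\ar[d]\\ B\ar[r]&Y}
\]
without a diagonal filler, in which $A\to B$ is a weak equivalence. There is an $n$
such that, for every $m\geq n$, the image of $B$ contains $z_m$ and the critical
relations of $W_m$.
\end{cor}

\begin{proof}
The image $Z$ of $B$ is not contained in $X$, so it contains some $z_n$. By
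\ref{facts}(d), each colour of $B$ is isomorphic in $\tau_dB$ to a colour coming from
$A$. Hence each colour of $Z$ is isomorphic in $\tau_dZ$ to a colour of $X\cap Z$. Now
apply Lemma~\ref{key} repeatedly.
\end{proof}

\begin{prop}\label{lowerdend}
Any set $\J$ of generating trivial cofibrations of $\dset$ has at least
$2^{\aleph_0}$ elements.
\end{prop}

\begin{proof}
For a dendroidal set $B$, let $\sigma(B)$ be the set of integers $a\geq2$ such that
$B$ has a dendrex of shape $T_a$.

Let $I=\{a_0<a_1<\cdots\}$ be an infinite set of integers $\geq2$, and form
$X\subset Y$ with $W_n=\Xi_{a_n}$. For $a\geq2$, the tree $T_a$ has two vertices and
no unary vertex. So a dendrex of $Y$ of shape $T_a$ is non-degenerate, and is one of
the relations of the presentation, up to isomorphism. The relations which are not
critical have a nullary or a unary vertex. It follows that $\sigma(Y)=I$.

By Lemma~\ref{XYtrivial}, there is a member $A\to B$ of $\J$ and a square from it to
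$X\to Y$ without a diagonal filler. The existence of a map $B\to Y$ gives
$\sigma(B)\subset I$. By Corollary~\ref{tail}, the set $I\setminus\sigma(B)$ is
finite. Thus each member of $\J$ arises in this way from at most countably many sets
$I$, whereas there are $2^{\aleph_0}$ such sets.
\end{proof}

\begin{prop}\label{lowersimp}
In any set $\J$ of generating trivial cofibrations for the Joyal model structure, the
codomains have at least $\dom$ vertices altogether.
\end{prop}

\begin{proof}
Let $A\to B$ be in $\J$. Each vertex $v$ of $B$ is isomorphic in $\tau B$ to a vertex
of $A$. As $\tau$ preserves filtered colimits, we can choose a finite subobject
$F(v)\subset B$ containing these two vertices, such that they are already isomorphic
in $\tau F(v)$. For each vertex $b$ of $B$, define finite subobjects of $B$ by
\[
B_0(b)=\{b\},\qquad B_{k+1}(b)=B_k(b)\cup\bigcup_vF(v),
\]
where $v$ runs over the vertices of $B_k(b)$. Let $h_b(k)$ be the number of
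non-degenerate $2$-simplices of $B_{k+1}(b)$. The function $h_b$ is non-decreasing.

Let $g\in\NN^\NN$, and form $X\subset Y$ with $W_n=\Gamma_{g(n)}$. These are simplicial
sets. By Lemma~\ref{XYtrivial}, some member $A\to B$ of $\J$ admits a square to
$X\to Y$ without a diagonal filler. Then some vertex $b$ of $B$ is sent to some $z_n$.

Suppose that the image of $B_k(b)$ contains $z_{n+k}$, as it does for $k=0$. Then
Lemma~\ref{key} applies to $z_{n+k}$ in the image of $B_{k+1}(b)$. So this image
contains $z_{n+k+1}$, as well as the $g(n+k)$ critical relations of $W_{n+k}$, which
are non-degenerate $2$-simplices. By induction, we get
\[
g(n+k)\leq h_b(k)\leq h_b(n+k)\qquad\text{for all $k\geq0$.}
\]
Thus every $g\in\NN^\NN$ is bounded from some point on by one of the functions $h_b$.
There are therefore at least $\dom$ of them.
\end{proof}

\begin{paragr}\label{proofcons}
\emph{Proof of Corollary~\ref{consequences}.}
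Take $W_n=\Gamma_0$ for all $n$, so that $X=\{y\}$ and $Y$ is a simplicial set. By
Corollary~\ref{tail}, a square from a weak equivalence $A\to B$ to $\{y\}\to Y$ has a
diagonal filler as soon as the image of $B$ is finite. Hence $\{y\}\to Z$ is a
fibration for every finite subobject $Z\subset Y$ containing $y$. Since $Y$ is the
union of an increasing sequence of such subobjects, Lemma~\ref{XYtrivial} gives (a).
For the same reason, any square from a weak equivalence between finite simplicial sets
to $\{y\}\to Y$ lands in $\{y\}$, which gives (b).

For (c), let $\Theta$ be a non-empty set of finite sequences of integers, closed under
passing to initial segments. Define $Y_\Theta$ as follows. It has a vertex $y$. For
each $\nu\in\Theta$, it has a vertex $z_\nu$, edges $s_\nu:y\to z_\nu$ and
$r_\nu:z_\nu\to y$, and the relation $1_y=r_\nu\circ s_\nu$. For each $\nu'\in\Theta$
obtained by appending one term to a sequence $\nu$, it has edges
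$p_{\nu'}:z_{\nu'}\to z_\nu$ and $u_{\nu'}:z_\nu\to z_{\nu'}$, and the relations
\[
p_{\nu'}=s_\nu\circ r_{\nu'},\qquad1_{z_\nu}=p_{\nu'}\circ u_{\nu'} .
\]

If $\Theta$ has an infinite branch, then $Y_\Theta$ contains a copy of $Y$, and
$\{y\}\to Y_\Theta$ does not have the right lifting property with respect to
$\{y\}\to Y$. Suppose that $\Theta$ has no infinite branch, and consider a square from a
trivial cofibration $A\to B$ to $\{y\}\to Y_\Theta$. If the image $Z$ of $B$ is not
$\{y\}$, there is a $\nu$ which is maximal among the sequences with $z_\nu\in Z$. The
first interpretation in the proof of Lemma~\ref{key} shows that $z_\nu$ is not
isomorphic to $y$ in $\tau Z$, contrary to \ref{facts}(d). So $Z=\{y\}$, and
$\{y\}\to Y_\Theta$ is a fibration.

Let $E$ be the simplicial set $Y_\Theta$ associated with the set of all finite sequences.
The map $\Theta\mapsto Y_\Theta\subset E$ is continuous for the product topologies, since
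the presence of a given simplex depends on finitely many sequences. As the sets $\Theta$
without infinite branch do not form a Borel set \cite[27.1]{Ke}, this proves (c).\qed
\end{paragr}

\end{document}
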